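\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,paralist}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Overconfidence and Prejudice without Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask what a person with a dogmatic, mistaken belief about one fundamental learns about the others when errors need not be normal and he need not know their distribution. Heidhues, K\H{o}szegi, and Strack give a formula for his long-run biases when errors are known to be normal. We show that such a prediction is independent of the agent's model of the errors if and only if the true errors are elliptical. First, under elliptical errors their formula holds for large classes of parametric and nonparametric models, including wrong ones, given a prior-mass condition and an invariance condition that their agent satisfies. If the true density is radially decreasing, it holds even for an agent who assumes only that errors are symmetric. Second, under any other mean-zero error density, with as many signals as fundamentals, and at all but finitely many levels of overconfidence, every candidate prediction is overturned by some arbitrarily small change in the agent's model. Third, if the agent assumes only that errors have mean zero, then his prior can lead him to any conclusion.
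\end{abstract}

\section{Introduction}

A person who will not revise an inflated view of himself must account for his disappointing outcomes in some other way. He can blame features of his environment, such as discrimination, and he can blame the way luck is distributed. \citet{hks}, henceforth HKS, work out how a Bayesian divides the blame when errors are normal and he knows that they are. Their Theorem~1 gives his long-run bias about every fundamental in closed form, and their theory of prejudice rests on this formula. They also notice a coincidence: an agent who has to learn the covariance matrix, and gets it wrong, reaches the same view of the fundamentals as an agent who knows it. But normality leaves the agent few stories to tell about luck. He cannot conclude that shocks have heavy tails, or that there are good and bad regimes, and it is unclear how much of the theory survives once he can.

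In this paper, we remove normality both from the world and from the agent's model of it, and we determine exactly when his model of the errors is irrelevant for what he learns about the fundamentals. The answer is that the true errors must be elliptical: their density must be constant on concentric, similar ellipsoids.

We begin in Section~\ref{sec:model} by giving the agent a prior over both the fundamentals and the density of the errors. The prior can be infinite-dimensional, it can exclude the true density, and it can confine the fundamentals to any closed set.

In Section~\ref{sec:patterns}, we state our two main results. Theorem~\ref{thm:main} says that under elliptical errors, agents with very different models all converge to the beliefs given by the HKS formula. It extends the case of their theorem on which their applications rely, and it explains their coincidence. Theorem~\ref{thm:converse} is the converse. If errors are not elliptical, then no formula is common to all agents, even among agents whose models are smooth, log-concave, and arbitrarily close to each other. The failure occurs in every problem with as many signals as fundamentals, and at all but finitely many levels of overconfidence. We then apply both results to beliefs about individuals and groups.

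In Section~\ref{sec:variants}, we consider variants that mark the limits of these results. The formula can fail for an agent who assumes only that errors have mean zero, and for one who knows part of the covariance matrix. And the converse requires comparing agents, since a single agent can obey the formula under non-elliptical errors. We discuss related literature in Section~\ref{sec:lit} and conclude in Section~\ref{sec:conclusion}. All proofs are in the Appendix.

\section{A Model of Inferences with an Unknown Error Distribution}\label{sec:model}

\subsection{Setup}

The agent learns about fixed \textsl{fundamentals} $f\in\RR^L$ from \textsl{signals}
\[
r_t=Mf+\epsilon_t\in\RR^D,\qquad t=1,2,\dots,
\]
where $M$ is a known matrix of rank $L$. The errors are independent copies of a vector $\epsilon$ with distribution $P$ and density $p$. We assume throughout that $\EE|\log p(\epsilon)|<\infty$. Errors are \emph{elliptical} if, almost everywhere,
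\begin{equation}\label{eq:elliptical}
p(x)=g(x^T\Sigma^{-1}x)
\end{equation}
for some function $g$ and positive definite matrix $\Sigma$. Examples are the normal, multivariate Student, and multivariate Cauchy distributions. When the covariance matrix exists, it is proportional to $\Sigma$.

The agent has a prior $\bP_0$ over pairs $(f',q)$, where $q$ is a probability density for the errors. His posterior is
\[
\bP_t(df',dq)\ \propto\ \prod_{s=1}^t q(r_s-Mf')\ \bP_0(df',dq).
\]
We view densities as elements of the space $\cM$ of measures on $\RR^D$ with total mass at most one, and use jointly measurable versions. Measures converge in $\cM$ if the integrals of all continuous, compactly supported functions converge; this makes $\cM$ compact and metrizable. We assume that
\[
\supp\bP_0=F\times\cQ
\]
for closed sets $F\subset\RR^L$ and $\cQ\subset\cM$. The leading case is a dogmatic belief about fundamental $i$:
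\begin{equation}\label{eq:F}
F=\{f'\in\RR^L\colon f'_i=\tilde f_i\}.
\end{equation}
Beliefs \emph{concentrate on} a set if, for every open set $O$ containing it, $\bP_tO\to1$ almost surely. The agent \emph{rejects} $f^*$ if the posterior probability of some neighborhood of $f^*$ tends to zero almost surely.

We often identify $f'$ with the implied bias about the signals, $y=M(f'-f)$. For $Q\in\cM$, let $q$ be the density of its absolutely continuous part, which we call its \emph{density part}, and let $Q_y$ be $Q$ shifted by $y$. The Kullback-Leibler divergence of the theory $(y,Q)$ is
\[
\Gamma(y,Q)=\KL{P}{Q_y}=\EE\log\frac{p(\epsilon)}{q(\epsilon-y)}\in[0,\infty].
\]
Let $\Gamma^*$ be its infimum over $\supp\bP_0$. We use two conditions on the prior.
\begin{compactitem}
\item It is \emph{regular} if $\Gamma^*<\infty$ and $\bP_0\{\Gamma<\Gamma^*+\delta\}>0$ for every $\delta>0$.
\item Given \eqref{eq:elliptical}, it is \emph{neutral} if $\cQ$ is invariant under every linear map $R$ with $R\Sigma R^T=\Sigma$.
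\end{compactitem}
Finally, a density $q$ is \emph{symmetric} if $q(x)=q(-x)$, and \emph{unimodal} if its upper level sets are convex.

\subsection{Discussion}\label{sec:discussion}

Neutrality does not require the agent to know $\Sigma$, or to believe that errors are elliptical. It holds whenever $\cQ$ is invariant under the group $\GL$ of all invertible $D\times D$ matrices, which is the counterpart of a full-support prior over covariance matrices. It also holds at the other extreme, when the agent knows $p$.

Regularity is a prior-mass condition of the kind introduced by \citet{schwartz}. With infinite-dimensional priors, full support alone does not guarantee learning even in correctly specified models \citep{freedman}. In the usual parametric models, however, regularity is automatic. Suppose that the agent considers the densities $|\det A|\,q(Ax)$, where $A\in\GL$ and the \emph{shape} $q$ lies in a set $\cZ$ of positive continuous densities. Call $\cZ$ \emph{tame} if it is uniformly bounded, compact under locally uniform convergence, and
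\[
\EE\sup\big\{|\log q(A\epsilon+b)|\colon q\in\cZ,\ \|A\|+|b|\le n\big\}<\infty\quad\text{for all }n.
\]
If $\cZ$ is tame, then every prior over $(f',A,q)$ is regular (Lemma~\ref{lem:tame}). This covers the normal shape if errors have finite variance, so it covers the agent of HKS. It covers independent Laplace or logistic components if errors have a finite mean. And it covers Student shapes with degrees of freedom in a compact subset of $(0,\infty)$ if $\EE\log(1+|\epsilon|)<\infty$.

\section{Patterns in Long-Run Beliefs}\label{sec:patterns}

\subsection{Agreement under Elliptical Errors}

\begin{theorem}[Long-Run Beliefs]\label{thm:main}
Suppose that errors are elliptical with $g>0$, that the prior is regular and neutral, and that one of the following holds.
\begin{compactenum}[{Case} (A)]
\item The agent is certain that $q$ is symmetric and log-concave.
\item He is certain that $q$ is symmetric and unimodal, and $g$ is strictly decreasing.
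\item He is certain that $q$ is symmetric, $\cQ$ contains all symmetric densities, and $g$ is strictly decreasing.
\item He is certain that $q$ is log-concave with mean zero, and $\cQ$ contains all such densities.
\end{compactenum}
Then his beliefs about the fundamentals concentrate, exponentially fast, on
\begin{equation}\label{eq:projection}
\argmin_{f'\in F}\ (f'-f)^TM^T\Sigma^{-1}M(f'-f).
\end{equation}
In particular, if $F$ is given by \eqref{eq:F}, they concentrate on the single point $\tilde f$ with
\begin{equation}\label{eq:formula}
\tilde f_j-f_j=\frac{[M^T\Sigma^{-1}M]^{-1}_{ji}}{[M^T\Sigma^{-1}M]^{-1}_{ii}}\,(\tilde f_i-f_i).
\end{equation}
In Case (C), his beliefs about the errors then concentrate on the density
\begin{equation}\label{eq:mixture}
\tilde q(x)=\tfrac12\,p(x-\tilde y)+\tfrac12\,p(x+\tilde y),\qquad \tilde y=M(\tilde f-f).
\end{equation}
\end{theorem}

Expression~\eqref{eq:formula} is the formula in Case (III) of Theorem~1 of HKS, where both $p$ and the agent's densities are normal. Here neither has to be normal, the agent's densities need not be elliptical, and they need not include $p$. Cases (B) and (C) allow errors that have no mean.

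The proof has three parts. First, we show that beliefs concentrate on the minimizers of $\kappa(y)=\min_{Q\in\cQ}\Gamma(y,Q)$, although the agent's model can be infinite-dimensional and $F$ unbounded. Second, instead of computing $\kappa$, we use that a map preserving $\Sigma$ preserves both $P$ and $\cQ$. Hence $\kappa$ depends on $y$ only through $y^T\Sigma^{-1}y$. Third, we show in each case that this dependence is strictly increasing. The second step explains the coincidence in HKS: an agent who knows $\Sigma$ and an agent who knows nothing about it are both neutral, so they rank theories of the fundamentals in the same way.

In Case (C), the agent concludes that luck has a good and a bad regime, which are equally likely, while his observations all look like draws from one of them.\footnote{For an example of a regular prior in Case (C), let errors be normal. Independently of $f'$, let $q$ be a mixture of $n$ symmetric pairs of normal densities, with full support over $n$ and over the parameters of the mixture. The best fit \eqref{eq:mixture} has $n=1$, and $\Gamma$ is continuous in the parameters there.} When second moments exist, the covariance matrix of \eqref{eq:mixture} exceeds the true one by $\tilde y\tilde y^T$. This is also the bias about the covariance matrix found by HKS, so both of their formulas hold for this nonparametric agent.

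\subsection{Disagreement under All Other Errors}

One might hope that for non-elliptical errors, \eqref{eq:formula} holds with some other matrix in place of $\Sigma$, or at least that some other prediction is common to all agents. We show that this fails even within a small part of Case (A).

A \emph{smooth shape} is a density $e^{-V}$ such that $V$ is even and twice continuously differentiable, has an everywhere positive definite Hessian, and satisfies $\EE V(A\epsilon+b)<\infty$ for all $A$ and $b$. An agent is \emph{agnostic} if he considers a finite set $\cZ$ of smooth shapes and has a full-support prior on $F\times\GL\times\cZ$. The agent in Case (III) of HKS is agnostic, with the normal as his only shape.

\begin{theorem}[Disagreement]\label{thm:converse}
Suppose that $D\geq2$ and that errors have mean zero and are not elliptical. There is a finite set $Y\subset\RR^D$, depending only on $p$, with the following property. Let $M$ be invertible, let $F$ be given by \eqref{eq:F}, and take any $f^*\in F$ with $M(f^*-f)\notin Y$.
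\begin{compactenum}
\item For every smooth shape $q_0$, there are smooth shapes $q$, with $\log(q/q_0)$ arbitrarily small in the $C^2$ norm, such that an agnostic agent with $\cZ=\{q\}$ rejects $f^*$.
\item If $p$ is itself a smooth shape, there are smooth shapes $q$, arbitrarily close to $p$ in the same sense, such that an agnostic agent with $\cZ=\{p,q\}$ rejects $f^*$.
\end{compactenum}
If only finitely many linear maps preserve $P$, the same holds for every $M$ of rank $L\ge2$.
\end{theorem}

Part 2 says that disagreement does not require ruling out the true error distribution. The agent there is misspecified only through his dogmatic belief about fundamental $i$.

The idea of the proof is to perturb the agent's shape so that his best-fitting matrix $A$ stays in place while his first-order condition for the fundamentals changes. This is possible unless every small change in the free fundamentals can be mimicked by a small change in $A$. We show that outside a finite set of biases, such mimicry requires a continuous symmetry of $P$. With $D-1$ free fundamentals, there would be enough symmetries to make $P$ elliptical.

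Together, the two theorems give a characterization.

\begin{corollary}[Agreement and Ellipticity]\label{cor:iff}
Suppose that $D\ge2$, that errors have mean zero and a positive density, and that $F$ is given by \eqref{eq:F}. The following are equivalent.
\begin{compactenum}[(i)]
\item Errors are elliptical.
\item For every $M$, $i$, and $\tilde f_i$, the beliefs of all agnostic agents about the fundamentals concentrate on one common point.
\item They do so for some invertible $M$, some $i$, and infinitely many values of $\tilde f_i$.
\end{compactenum}
In that case, the common point is given by \eqref{eq:formula}.
\end{corollary}

Some exceptional values in (iii) are unavoidable. For instance, if $p$ is symmetric and $\tilde f_i=f_i$, then all agnostic agents learn $f$, by the convexity argument that we use for Case (A).

\subsection{Beliefs about Individuals and Groups}

In the social model of HKS, individual $j$ has caliber $a_j$, discrimination in favor of group $k$ is $\theta_k$, and $c_{jk}\in\{1,0,-1\}$ records whether $j$ is a member, a neutral outsider, or a competitor of group $k$. There is at least one group. Agent $i$ sees noisy signals of each individual's recognition $a_j+\sum_kc_{jk}\theta_k$ and of each $\theta_k$. He is certain that his own caliber is $\tilde a_i>a_i$.

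\begin{proposition}[Biases]\label{prop:social}
1. Under the assumptions of Theorem~\ref{thm:main}, let $\Sigma$ be diagonal, with entries $v_j$ for recognitions and $w_k$ for signals of discrimination. Then the agent's long-run biases about group $k$ and individual $j\ne i$ are
\[
\tilde\theta_k-\theta_k=\frac{-c_{ik}w_k}{v_i+\sum_{l}c_{il}^2w_{l}}(\tilde a_i-a_i),
\qquad
\tilde a_j-a_j=\frac{\sum_lc_{il}c_{jl}w_l}{v_i+\sum_lc_{il}^2w_l}(\tilde a_i-a_i).
\]
2. If the errors are independent with mean zero and are not all normal, then for all but finitely many $\tilde a_i$, the beliefs of agnostic agents do not concentrate on a common point.
\end{proposition}

The expressions in Part 1 are those from which HKS derive self-centered views of discrimination, in-group bias, and bias substitution. These predictions therefore survive if, for instance, normal errors are multiplied by a common random volatility, or if the agent does not know that errors are normal. By Part 2, when errors are independent, the exact size of the biases is robust to the agent's model only if the true errors are normal.

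\section{Model Variants}\label{sec:variants}

\subsection{Assuming Only a Zero Mean}

Cases (C) and (D) suggest weakening the agent's assumptions further, to a zero mean alone. Then no prediction is possible, even under normal errors.

\begin{proposition}[Arbitrary Beliefs]\label{prop:anything}
Suppose that errors have mean zero, and take any closed $F$ and any $f^*\in F$. There is a regular prior with support $F\times\cM$, assigning probability one to mean-zero densities, under which beliefs about the fundamentals concentrate on $f^*$.
\end{proposition}

Intuitively, the agent can reconcile any average shortfall with a zero mean by believing in a rare windfall that has not yet arrived.

\subsection{Partial Knowledge of the Covariance Matrix}

Since \eqref{eq:formula} holds both when the agent knows $\Sigma$ and when he knows nothing about it, one might expect it to hold in between. But partial knowledge can destroy neutrality. Let $e_1$ be the first unit vector.

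\begin{proposition}[Partial Knowledge]\label{prop:partial}
Suppose that $D\ge2$, errors are $N(0,\Sigma)$, and the agent knows that they are normal with mean zero. Let his prior have support $F\times\mathcal S$, where $F$ is given by \eqref{eq:F} and $\mathcal S$ is a relatively closed set of positive definite covariance matrices containing $\Sigma+se_1e_1^T$ for all $s\geq0$. Then his beliefs concentrate on \eqref{eq:formula} for all $M$, $i$, and $\tilde f_i$ if and only if $\Sigma+yy^T\in\mathcal S$ for all $y\in\RR^D$.
\end{proposition}

For instance, an agent who correctly believes that errors are independent, but has to learn their variances, violates \eqref{eq:formula} in some problems.

\subsection{A Single Agent}

Corollary~\ref{cor:iff} compares agents. One might conjecture that errors must already be elliptical if one agent who knows their true shape obeys \eqref{eq:formula} in every problem. This is false, whether or not he has to learn the matrix $A$. In both examples, $D\ge2$, errors are not elliptical, and their covariance matrix $\Sigma$ is a multiple of the identity.

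\begin{example}\label{ex:known}
There are $\beta,\eta,\omega>0$ such that
\[
p(x)\propto\exp\Big(-|x|^4-\beta|x|^2-\eta\sum_j\cos(\omega x_j)\Big)
\]
is a smooth shape, and an agent who knows $p$ obeys \eqref{eq:formula} for all $M$, $i$, and $\tilde f_i$.
\end{example}

\begin{example}\label{ex:shell}
Let $p$ equal a constant $c$ on $\{|x|\le1\}$. On $\{2\le|x|\le3\}$, let it be continuous, positive, at most $3^{-D}c$, and invariant under permutations and sign changes of the coordinates, but not radial. Let it vanish elsewhere. An agent with the single shape $p$ and a full-support prior on $F\times\GL$ obeys \eqref{eq:formula} for all $M$, $i$, and $\tilde f_i\ne f_i$.
\end{example}

\section{Related Literature}\label{sec:lit}

The model with normal errors, formula~\eqref{eq:formula}, and its social interpretation are due to HKS, whose published version also studies normal signals. The closest extension we know is \citet{he}, who allow several misspecified coefficients, general linear restrictions, and an estimated covariance matrix. Their decision maker uses generalized least squares, which corresponds to Bayesian learning with a normal likelihood. That such a likelihood responds only to the first two moments of the true distribution is classical \citep{gmt}. We instead vary the agent's likelihood, and characterize when it does not matter.

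Research on non-normal pseudo-likelihoods asks when a wrong error density still recovers true parameter values \citep{newey}, and \citet{gmz} use transformation groups for this purpose. In our setting the true values are ruled out, and the question is whether different densities lead to the same mistake. The invariance step in Theorem~\ref{thm:main} is of the same kind as the argument that equivariant scatter functionals are proportional at an elliptical distribution \citep[see][]{dps}. That property does not characterize ellipticity, as it also holds for symmetric i.i.d.\ components. Corollary~\ref{cor:iff} is closer in spirit to the characterization of mean-variance analysis by \citet{chamberlain}. \citet{abc} also connect rotation invariance to minimum-distance values, but their invariance concerns a prior over the misspecification in a problem without sampling.

The concentration of misspecified beliefs on minimizers of the divergence goes back to \citet{berk}, and \citet{kleijn} treat infinite-dimensional models. Our Lemma~\ref{lem:concentration} adapts the argument of \citet{schwartz}. Cases (B) and (C) rely on the inequality of \citet{anderson}. The linear perturbation in Step~3 of the proof of Theorem~\ref{thm:converse} is a standard device from variational principles \citep[cf.][]{stegall}. Proposition~\ref{prop:anything} uses the idea of \citet{bahadur} that a small, distant mass can move a mean arbitrarily.

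\section{Conclusion}\label{sec:conclusion}

The bias formula of HKS holds across models of the errors because of the elliptical symmetry of the true errors, and no weaker property will do. Two questions remain open. We do not know whether Example~\ref{ex:shell} has a counterpart in which $p$ is a smooth shape. And Theorem~\ref{thm:converse} does not say how large disagreement can be, or when the direction of an agent's prejudices, rather than their size, can depend on his model of luck.

\appendix
\section{Proofs}

The map $(y,Q)\mapsto Q_y$ is continuous from $\RR^D\times\cM$ to $\cM$. To handle unbounded $F$, we use the following condition.
\begin{quote}
(E) If $(y_n,Q_n)\in\supp\bP_0$, $|y_n|\to\infty$, and $(Q_n)_{y_n}\to Q$, then $\KL{P}{Q}>\Gamma^*$.
\end{quote}

\begin{lemma}\label{lem:concentration}
The function $\KL{P}{\cdot}$ is lower semicontinuous on $\cM$. If the prior is regular and (E) holds, the minimizers of $\Gamma$ on $\supp\bP_0$ form a nonempty compact set. Almost surely, the posterior probability of any given closed set disjoint from it tends to zero exponentially fast.
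\end{lemma}

\noindent\textbf{Proof.} The Donsker-Varadhan formula states that
\[
\KL{P}{Q}=\sup_h\Big\{\EE h(\epsilon)-\log\int e^h\,dQ\Big\},
\]
where $h$ ranges over bounded continuous functions \citep[Lemma 1.4.3]{dupuis}. By scaling, it extends from probability measures to $\cM$.

Fix $Q$ and $c<\KL{P}{Q}$. After adding a constant to $h$, we have $\EE h(\epsilon)>c$ and $\int e^hdQ<1-\delta$ for some $\delta>0$. Let $\chi$ be continuous and compactly supported with values in $[0,1]$, and put $\gamma=\delta+\chi e^h$. If $\chi=1$ on a large enough ball, then
\begin{equation}\label{eq:test}
\EE\log\gamma(\epsilon)>c,\qquad\text{and}\qquad\int\gamma\,dQ'\le1\ \text{ for all }Q'\in O,
\end{equation}
where $O=\{Q'\colon\int\chi e^hdQ'<1-\delta\}$ is an open neighborhood of $Q$. Applying the formula to $\log\gamma$ gives $\KL{P}{Q'}>c$ on $O$, which proves lower semicontinuity. By (E) and compactness of $\cM$, minimizing sequences for $\Gamma$ have bounded $y$. Hence the minimizers form a nonempty compact set.

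For a set $S$ of theories, let
\[
Z_t(S)=\int_S\prod_{s\le t}\frac{q(\epsilon_s-y)}{p(\epsilon_s)}\,d\bP_0,
\]
so that $\bP_tS=Z_t(S)/Z_t(\supp\bP_0)$. If $Q'_y\in O$ for all $(y,Q')\in S$, then $Z_t(S)\prod_{s\le t}\gamma(\epsilon_s)$ has expectation at most one by \eqref{eq:test}. By Markov's inequality and the Borel-Cantelli lemma, it is almost surely eventually below $t^2$. The law of large numbers then gives $Z_t(S)\le e^{-ct}$ eventually.

Now let $S\subset\supp\bP_0$ be closed and contain no minimizer. The closure of $\{Q_y\colon(y,Q)\in S\}$ is compact. Each of its elements either comes from $S$ or is a limit as in (E), so each has divergence above $\Gamma^*$. Covering it by finitely many neighborhoods as in \eqref{eq:test} gives $Z_t(S)\le e^{-(\Gamma^*+2\delta')t}$ eventually, for some $\delta'>0$.

On the other hand, by the law of large numbers and Fubini's theorem, almost surely the integrand in $Z_t$ times $e^{(\Gamma^*+\delta')t}$ tends to infinity for $\bP_0$-almost every theory with $\Gamma<\Gamma^*+\delta'$. These theories have positive probability. By Fatou's lemma, $e^{(\Gamma^*+\delta')t}Z_t(\supp\bP_0)\to\infty$. Hence $\bP_tS\le e^{-\delta't}$ eventually. \qed

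\begin{lemma}\label{lem:limits}
(i) Let $X_n$ be a tight sequence of random vectors with uniformly bounded densities, and let $(y_n,A_n)$ leave every compact subset of $\RR^D\times\GL$. Then every limit of the distributions of $y_n+A_n^{-1}X_n$ has density part zero.

(ii) If unimodal densities $q_n$ converge to $Q$ in $\cM$, then a subsequence converges almost everywhere to the density part of $Q$. This density part has a unimodal version, which is symmetric or log-concave if the $q_n$ are.
\end{lemma}

\noindent\textbf{Proof.} (i) Along a subsequence, one of three things happens. If $\|A_n\|\to\infty$, there are unit vectors $\xi_n\to\xi$ with $\xi_n^TA_n^{-1}\to0$, and the limit is zero or lies on an affine hyperplane orthogonal to $\xi$. If $\det A_n\to0$, the densities tend to zero uniformly. If $A_n$ converges in $\GL$ and $|y_n|\to\infty$, the limit is zero by tightness.

(ii) Pass to a subsequence along which, for every rational $u>0$, the convex sets $\{q_n>u\}$ converge in the Painlev\'e-Kuratowski sense to a closed convex set $C_u$, possibly empty \citep[Chapter 4]{rw}. If $x$ is interior to $C_u$, then $q_n(x)>u$ eventually. If $x\notin C_u$, then eventually $q_n\le u$ on a fixed neighborhood of $x$. Boundaries of convex sets are null, so $q_n$ converges almost everywhere to $q=\liminf q_n$, which inherits the stated properties. By Fatou's lemma $\vol(C_u)\le1/u$, so $\bigcap_uC_u$ is closed and null. Outside it the $q_n$ are eventually locally uniformly bounded, and dominated convergence gives $dQ=q\,dx$ there. \qed

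\begin{lemma}\label{lem:tame}
If $\cZ$ is tame, every prior over $(f',A,q)\in\RR^L\times\GL\times\cZ$ is regular and satisfies (E). Every theory in $\supp\bP_0$ with $\Gamma<\infty$ comes from a point in the support of the prior over $(f',A,q)$. Every finite set of smooth shapes is tame.
\end{lemma}

\noindent\textbf{Proof.} By Scheff\'e's lemma, $\cZ$ is compact in $L^1$ and hence tight. Lemma~\ref{lem:limits}(i) shows that limits along which $(y,A)$ leaves every compact set have infinite divergence. By dominated convergence, $\Gamma$ is finite and continuous in $(f',A,q)$. These two facts give the first two claims. For the last, a smooth shape has $V\geq V(0)$, and by convexity the maximum of $V(A\epsilon+b)$ over a cube of pairs $(A,b)$ is attained at one of finitely many vertices. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.} Multiplying the signals by $\Sigma^{-1/2}$, we may assume that $\Sigma=Id$. By Lemma~\ref{lem:concentration}, the minimum $\kappa(y)=\min_{Q\in\cQ}\Gamma(y,Q)$ is attained. Both $P$ and $\cQ$ are invariant under orthogonal maps, so $\kappa(y)$ depends only on $|y|$. We show that (E) holds and that
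\begin{equation}\label{eq:monotone}
\kappa(\lambda y)<\kappa(y)\qquad\text{whenever }y\ne0,\ \kappa(y)<\infty,\text{ and }0\le\lambda<1.
\end{equation}
Since $\Gamma^*<\infty$, the minimizers of $\kappa$ on $F$ are then the points with the smallest $|y|$, and Lemma~\ref{lem:concentration} gives \eqref{eq:projection}.

We use the inequality of \citet{anderson}: for convex sets $C$ and $C'$ symmetric about the origin, $\vol(C'\cap(C+\lambda y))$ is nonincreasing in $\lambda\ge0$. Integrating over level sets, the same is true of the mass that a symmetric unimodal density gives to $C+\lambda y$.

We also need a strict version. Suppose that $g$ is strictly decreasing, let $B_a$ be the ball $\{p>a\}$, and let $C$ be symmetric, convex, and bounded with nonempty interior. For $y\neq0$ and $0\le\lambda<1$,
\begin{equation}\label{eq:strict}
\vol(B_a\cap(C+\lambda y))>\vol(B_a\cap(C+y))\quad\text{for all $a$ in some open interval.}
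\end{equation}
Indeed, by symmetry $\sup_{x\in C}|x+\lambda y|^2=\lambda^2|y|^2+\sup_{x\in C}(|x|^2+2\lambda|x\cdot y|)$, which is strictly increasing in $\lambda$. So for an interval of radii, the centered ball contains $C+\lambda y$ but misses an open part of $C+y$. As $g$ is strictly decreasing, these radii arise for an interval of levels $a$.

In each case, $\cQ$ lies in the closure of the class of densities of which the agent is certain. By approximation, it suffices to check (E) for sequences $Q_n$ from that class.

\medskip
We first analyze \underline{Cases (A) and (B)}. Let $Q$ have a symmetric unimodal density, and let $B$ be a centered open ball of radius $\rho$. At least $|y|/(2\rho)$ of the balls $B-\lambda y$ with $\lambda\in[0,1]$ are disjoint, and each has mass at least $Q(B-y)$. Hence $Q_y(B)\le2\rho/|y|$. Every limit in (E) is therefore zero, and (E) holds.

For \eqref{eq:monotone}, let $Q$ attain $\kappa(y)$. By Lemma~\ref{lem:limits}(ii), its density part $q=e^{-V}$ is symmetric and unimodal. Since $p>0$ and $\Gamma(y,Q)<\infty$, $q$ is positive almost everywhere, and hence everywhere by unimodality. It suffices to show that $\EE V(\epsilon-\lambda y)<\EE V(\epsilon-y)$.

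In Case (A), $V$ is a finite, even, convex function, so
\[
V(x-\lambda y)\le\tfrac{1+\lambda}{2}V(x-y)+\tfrac{1-\lambda}{2}V(x+y).
\]
As $\EE V(\epsilon+y)=\EE V(\epsilon-y)$, the weak inequality follows. If it were an equality, then by positivity of $p$ and continuity the display would be an equality for every $x$. Then $V$ would be affine on every line parallel to $y$, contradicting $\int e^{-V}\le1$.

In Case (B), the sets $C_u=\{V\le u\}$ are symmetric and convex with finite volume. For large $u$ they have nonempty interior and so are bounded. We have
\begin{align*}
\EE V(\epsilon-y)-\EE V(\epsilon-\lambda y)&=\int_{\RR}\big[P(C_u+\lambda y)-P(C_u+y)\big]\,du\\
&=\int_\RR\int_0^\infty\big[\vol(B_a\cap(C_u+\lambda y))-\vol(B_a\cap(C_u+y))\big]\,da\,du.
\end{align*}
This is positive by Anderson's inequality and \eqref{eq:strict}.

\medskip
We next analyze \underline{Case (C)}. Let $\bar p_y(x)=\frac12p(x-y)+\frac12p(x+y)$. For symmetric $Q$, the function $\log(\bar p_y/q)$ is even, so
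\[
\Gamma(y,Q)=\int p(x+y)\log\frac{p(x+y)}{\bar p_y(x)}\,dx+\KL{\bar p_y}{Q}.
\]
Hence $\bar p_y$ is the unique best fit given $y$, which will yield \eqref{eq:mixture}, and $\kappa(y)$ is the first term. Symmetrize its integrand and use the identity
\[
(\alpha+\beta)\log(\alpha+\beta)-\alpha\log\alpha-\beta\log\beta=\int_0^\alpha\!\!\int_0^\beta\frac{db\,da}{a+b}
\]
with $\alpha=p(x+y)$ and $\beta=p(x-y)$. This gives
\[
\kappa(y)=\log2-\frac12\int_0^\infty\!\!\int_0^\infty\frac{\vol(B_a\cap(B_b+2y))}{a+b}\,da\,db.
\]
Anderson's inequality and \eqref{eq:strict} with $C=B_b$ imply \eqref{eq:monotone}. The expression also shows that $\Gamma^*<\log2$. A distribution symmetric about a distant point gives mass at most $1/2$ to a fixed ball. So every limit in (E) has total mass at most $1/2$, and hence divergence at least $\log 2$.

\medskip
We turn to \underline{Case (D)}. A mean-zero log-concave distribution is that of $A^{-1}X$, where $X$ is log-concave with mean zero and identity covariance. The densities of all such $X$ are bounded by $e^{b-a|x|}$, for constants $a>0$ and $b$ depending only on $D$ \citep{kim}. Lemma~\ref{lem:limits}(i) therefore gives (E). It also shows that any $Q\in\cQ$ with nonzero density part is a limit along which $A$ stays in a compact set. By Lemma~\ref{lem:limits}(ii) and dominated convergence, such a $Q$ is a log-concave probability density with mean zero.

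Let $q$ attain $\kappa(y)$, and put $h(x)=q(x-y)$. For $s\in[0,\frac12]$, define the log-concave density
\[
h_s(x)=h(x)^{1-s}h(-x)^s/z_s,
\]
where $z_s$ normalizes. As $h$ has mean $y\ne0$, it is not symmetric, so $z_s<1$ for $s>0$ by H\"older's inequality. Since $p$ is symmetric, $\KL{P}{h_s}=\kappa(y)+\log z_s<\kappa(y)$ for $s>0$. The numerator of $h_s$ is at most $h(x)+h(-x)$, so the mean of $h_s$ moves continuously from $y$ to $0$. For some $s>0$ it has norm $\lambda|y|$, which proves \eqref{eq:monotone}.

\medskip
Finally, we derive \eqref{eq:formula} in the original coordinates. Let $\Omega=(M^T\Sigma^{-1}M)^{-1}$ and $\Delta=f'-f$. By the Cauchy-Schwarz inequality, $\Delta_i^2\le\Omega_{ii}\,\Delta^T\Omega^{-1}\Delta$, with equality exactly when $\Delta$ is a multiple of the $i$th column of $\Omega$. So \eqref{eq:formula} is the unique solution of \eqref{eq:projection} under \eqref{eq:F}. \qed

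\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:converse}.} Let $\cW$ be the space of even, infinitely differentiable, compactly supported functions on $\RR^D$. It is invariant under composition with elements of $\GL$.

\medskip
\underline{Step 1: The exceptional set.} For an affine map $v\colon\RR^D\to\RR^D$, define the continuous function
\[
u_v(\xi)=\EE\big[e^{\mathrm i\xi\cdot\epsilon}\,\xi\cdot v(\epsilon)\big].
\]
Let $Y$ consist of $0$ and all $y$ for which some $u_v\not\equiv0$ satisfies
\begin{equation}\label{eq:phase}
u_v(\xi)=e^{2\mathrm i\xi\cdot y}\,\overline{u_v(\xi)}\qquad\text{for all }\xi.
\end{equation}
We show that $Y$ is finite. The functions $u_v$ and their conjugates span a complex space $U$ of some finite dimension $n$. There are finitely many points such that no nonzero element of $U$ vanishes at all of them. If $Y$ were infinite, we could therefore find distinct $y_1,y_2,\ldots\in Y$ whose associated functions $u_1,u_2,\dots$ are all nonzero at one point $\xi_0$. Passing to a subsequence, we may assume that the sums $y_S=\sum_{j\in S}y_j$ over finite sets $S$ are distinct, since each new term has to avoid only finitely many values. For $S\subset\{1,\dots,k\}$,
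\[
\prod_{j\in S}u_j(\xi)\prod_{j\le k,\ j\notin S}\overline{u_j(\xi)}=e^{2\mathrm i\xi\cdot y_S}\prod_{j\le k}\overline{u_j(\xi)}.
\]
The last product is nonzero near $\xi_0$, and distinct exponentials are linearly independent on any open set. So these $2^k$ functions are linearly independent. But they lie in the span of the monomials of degree $k$ in a basis of $U$, which has dimension at most $(k+1)^n$. This is impossible for large $k$.

\medskip
\underline{Step 2: A shift that no linear map can mimic.} Fix $y=M(f^*-f)\notin Y$, and let $X=\epsilon-y$ and $T=\{M\Delta\colon\Delta_i=0\}$. We claim that there are $\tau\in T$ and $W^*\in\cW$ with
\begin{equation}\label{eq:Wstar}
\EE[\nabla W^*(X)\cdot\tau]=1\qquad\text{and}\qquad\EE[\nabla W^*(X)\cdot BX]=0\ \text{ for all }B\in\RR^{D\times D}.
\end{equation}
Suppose not. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So for every $\tau\in T$ there is a matrix $B$ such that $v(x)=\tau+B(x-y)$ satisfies
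\[
\EE[\nabla W(\epsilon-y)\cdot v(\epsilon)]=0\qquad\text{for all }W\in\cW.
\]
As $\EE|\epsilon|<\infty$, cutoffs and dominated convergence extend this to $W(x)=\cos(\xi\cdot x)$. Thus $e^{-\mathrm i\xi\cdot y}u_v(\xi)$ is real, which is \eqref{eq:phase}. Since $y\notin Y$, we get $u_v\equiv0$.

By Fourier inversion, $\EE[\nabla W(\epsilon)\cdot v(\epsilon)]=0$ for every smooth compactly supported $W$, even or not. Let $\varphi_s$ be the flow of the vector field $v$, which consists of invertible affine maps. Then
\[
\frac{d}{ds}\EE W(\varphi_s(\epsilon))=\EE[\nabla(W\circ\varphi_s)(\epsilon)\cdot v(\epsilon)]=0,
\]
so $\varphi_s$ preserves $P$. It must fix the mean of $P$, so $v(0)=0$. Hence $\tau=By$, and $e^{sB}$ lies in the group $G$ of linear maps preserving $P$. If $G$ is finite, this forces $B=0$ and $\tau=0$, which contradicts $\dim T=L-1\ge1$.

If instead $M$ is invertible, then $\dim T=D-1$. The group $G$ is compact, since it is closed and its transposes preserve the norm $\xi\mapsto\EE|\xi\cdot\epsilon|$. It therefore preserves some inner product. The orbit $Gy$ is a compact submanifold of the corresponding sphere through $y\ne0$, and its tangent space at $y$ contains $T$. So it is open and closed in that sphere, which is connected as $D\ge2$. Thus $G$ acts transitively on all centered spheres of this inner product. Averaging $p$ over $G$ gives a version of $p$ that is constant on them. So $P$ is elliptical, a contradiction. This proves \eqref{eq:Wstar}.

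\medskip
\underline{Step 3: Holding the best-fitting matrix in place.} For a shape proportional to $e^{-V}$, the divergence of $(y',A)$ equals, up to a constant,
\[
\Phi_V(A,y')=\EE V(A(\epsilon-y'))-\log|\det A|.
\]
Write $\Phi_V(A)=\Phi_V(A,y)$ and $q_0=e^{-V_0}$. The function $V_0$ grows at least linearly, and $A\mapsto\EE|AX|$ is a norm. So the continuous function $\Phi_{V_0}$ has compact sublevel sets in $\GL$. Let $\mathcal K=\{A\colon\Phi_{V_0}(A)\le\min\Phi_{V_0}+2\}$. If we add to $\Phi_{V_0}$ a continuous function bounded by one in absolute value, minimizers exist and lie in $\mathcal K$.

For $W\in\cW$, let $m_W(A)=\EE W(AX)$, a smooth function on $\GL$. Note that $m_W(AA')=m_{W\circ A}(A')$. It follows that
\[
H=\{R\in\GL\colon m_W(R)=m_W(Id)\text{ for all }W\in\cW\}
\]
is a closed subgroup, and that the $m_W$ are smooth functions on the manifold $\GL/H$ that separate its points. They also separate its tangent vectors. Indeed, suppose that $\frac{d}{ds}m_W(Ae^{sB})$ vanishes at $s=0$ for all $W$. Replacing $W$ by $W\circ(e^{s_0B}A^{-1})$ shows that $\frac d{ds}m_W(e^{sB})$ vanishes at every $s_0$. So $e^{sB}\in H$, and the tangent vector is zero in $\GL/H$.

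By compactness, we can choose $W_1,\dots,W_N\in\cW$ such that $m=(m_{W_1},\dots,m_{W_N})$ is injective on the image of $\mathcal K$ in $\GL/H$ and has injective differential at each point of that image.\footnote{Cover the image by finitely many open sets, each embedded by finitely many $m_W$. The pairs of points not lying in a common such set form a compact set off the diagonal, and finitely many further $m_W$ separate all of these pairs.} The map $m$ is bounded. For small $\rho>0$, let $A_1\in\mathcal K$ minimize $\Phi_{V_0}-\frac\rho2|m|^2$ on $\GL$, and set
\[
V_1=V_0-\rho\sum_{j=1}^Nm_{W_j}(A_1)\,W_j.
\]
Since $\Phi_{V_1}=\big(\Phi_{V_0}-\frac\rho2|m|^2\big)+\frac\rho2|m-m(A_1)|^2-\frac\rho2|m(A_1)|^2$, we have
\begin{equation}\label{eq:growth}
\Phi_{V_1}(A)-\Phi_{V_1}(A_1)\ge\tfrac\rho2\,|m(A)-m(A_1)|^2\qquad\text{for all }A\in\GL.
\end{equation}

Let $W^\dagger=W^*\circ A_1^{-1}$. By \eqref{eq:Wstar}, the differential of $m_{W^\dagger}$ vanishes at $A_1$. Hence, for some constant $C$,
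\begin{equation}\label{eq:flat}
|m_{W^\dagger}(A)-m_{W^\dagger}(A_1)|\le C\,|m(A)-m(A_1)|^2\qquad\text{for all }A\in\mathcal K.
\end{equation}
Near $A_1H$, this follows from Taylor's theorem in a chart of $\GL/H$, because $m$ has injective differential. On the rest of $\mathcal K$, $|m-m(A_1)|$ is bounded away from zero. Let $V_2=V_1+\eta W^\dagger$ with $0<\eta<\rho/(2C)$ small. By \eqref{eq:growth} and \eqref{eq:flat}, $A_1$ minimizes $\Phi_{V_2}$ on $\mathcal K$, and hence on $\GL$.

\medskip
\underline{Step 4: Part 1.} The perturbations have compact support. Choosing first $\rho$ and then $\eta$ small, both $V_1$ and $V_2$ therefore define smooth shapes as close to $q_0$ as we wish. For $l=1,2$, the function $s\mapsto\Phi_{V_l}(A_1,y+s\tau)$ is an everywhere finite expectation of differentiable convex functions, so it is differentiable. The difference of the two functions is $\eta\,\EE W^*(X-s\tau)$, whose derivative at zero is $-\eta$. So at least one of them has a nonzero derivative at zero.

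Let $q$ be the corresponding shape, and let $\kappa_q$ be its divergence minimized over $A$. Since $A_1$ is optimal given $y$, we have $\kappa_q(y+s\tau)<\kappa_q(y)$ for some $s$. As $\tau\in T$, the point $y+s\tau$ corresponds to an element of $F$. Hence $f^*$ lies outside the compact set of best-fitting fundamentals, and by Lemmas~\ref{lem:concentration} and~\ref{lem:tame} the agent rejects it.

\medskip
\underline{Step 5: Part 2.} Let $p$ be a smooth shape, let $A_0$ attain $\kappa_p(y)$, and let $\sigma$ be an independent fair random sign. We claim that $A_0(\epsilon+\sigma y)$ does not have distribution $P$. If it did, comparing covariance matrices would give $|\det A_0|<1$, because $y\neq0$. Then $A_0^T\xi=\mu\xi$ for some complex $\xi\ne0$ and $|\mu|<1$, and $\xi^T\epsilon$ would have the same distribution as $\mu(\xi^T\epsilon+\sigma\xi^Ty)$. Iterating shows that $|\xi^T\epsilon|\le|\xi^Ty|/(1-|\mu|)$ almost surely, contradicting $p>0$.

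Two distinct symmetric distributions are distinguished by $\cW$. So some $W\in\cW$ has $\EE W(A_0X)<\EE W(\epsilon)$. Replacing $p$ by the shape $q_1\propto pe^{-\delta W}$ changes the divergence at $(y,A_0)$ by
\[
\delta\,\EE W(A_0X)+\log\EE e^{-\delta W(\epsilon)},
\]
which is negative for small $\delta>0$. Hence $\kappa_{q_1}(y)<\kappa_p(y)$. Apply Steps 3 and 4 to $q_1$, taking $q$ so close to $q_1$ that $\kappa_q(y)<\kappa_p(y)$. Then $y$ does not minimize $\min(\kappa_p,\kappa_q)$ on $F$, so the agent with both shapes rejects $f^*$. \qed

\bigskip
\noindent\textbf{Proof of Corollary~\ref{cor:iff}.} Under (i), agnostic agents are neutral, and they are regular by Lemma~\ref{lem:tame}. So Case (A) of Theorem~\ref{thm:main} gives (ii) and \eqref{eq:formula}. Clearly (ii) implies (iii). Suppose that (i) fails. Smooth shapes exist, for instance the one proportional to $\exp(-\sqrt{1+|x|^2})$. The hyperplanes $M(F-f)$ for different $\tilde f_i$ are disjoint, so only finitely many meet $Y$. For every other $\tilde f_i$, each point of $F$ is rejected by some agnostic agent, by Theorem~\ref{thm:converse}. So (iii) fails. \qed

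\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:social}.} Let $C=(c_{jk})$, $\Sigma_v=\mathrm{diag}(v_j)$, and $\Sigma_w=\mathrm{diag}(w_k)$. As computed by HKS,
\[
M=\begin{pmatrix}Id&C\\0&Id\end{pmatrix},\qquad
[M^T\Sigma^{-1}M]^{-1}=\begin{pmatrix}\Sigma_v+C\Sigma_wC^T&-C\Sigma_w\\-\Sigma_wC^T&\Sigma_w\end{pmatrix}.
\]
Part 1 follows from \eqref{eq:formula}. An elliptical vector with at least two components, all independent, is normal \citep[Maxwell's theorem; see][]{kelker}. Since $M$ is invertible, Part 2 follows from Theorem~\ref{thm:converse} as in the previous proof. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:anything}.} Mean-zero densities are dense in $\cM$: approximate a measure by a compactly supported density of mass less than one, and place the remaining mass far away so as to make the mean zero. Choose a dense sequence in $F\times\cM$ of theories with mean-zero densities, omitting $(f,p)$. None of them generates the true distribution of signals. Let $\bP'$ give weight $2^{-j}$ to the $j$th, and let $Z'_t$ be the likelihood ratio against the truth, integrated with respect to $\bP'$.

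Then $Z'_t$ is a nonnegative supermartingale. Moreover, $\EE\sqrt{Z'_t}\le\sum_j2^{-j/2}\alpha_j^t\to0$, where $\alpha_j<1$ is the Hellinger affinity between theory $j$ and the truth. So $Z'_t\to0$ almost surely. Choose $2\le t_1<t_2<\cdots$ such that $\sup_{t\ge t_n}Z'_t>4^{-n}$ has probability at most $2^{-n}$.

Let $y^*=M(f^*-f)$, $\delta_n=1/t_{n+1}$, and $q_n(x)=(1-\delta_n)p(x+y^*)+\delta_nh_n(x)$, where the density $h_n$ is chosen so that $q_n$ has mean zero. Let $\bP''$ give weight $2^{-n}$ to $(f^*,q_n)$, and let $\bP_0=\frac12(\bP'+\bP'')$. This prior is regular, because $\Gamma(y^*,q_n)\le-\log(1-\delta_n)\to0$. For $t_n\le t\le t_{n+1}$, the integrated likelihood ratio of $\bP''$ is at least $2^{-n}(1-\delta_n)^{t_{n+1}}\ge2^{-n}/4$. By the Borel-Cantelli lemma, that of $\bP'$ is at most $4^{-n}$ for all large $n$. So the posterior probability of $f^*$ tends to one. \qed

\bigskip
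\noindent\textbf{Proof of Proposition~\ref{prop:partial}.} Normalize $\Sigma=Id$, which turns $e_1$ into some $v\ne0$. By Lemmas~\ref{lem:concentration} and~\ref{lem:tame}, beliefs concentrate on the minimizers of $\kappa$, and the minimum over $\mathcal S$ defining $\kappa$ is attained. Over all covariance matrices, the divergence given $y$ is uniquely minimized at $Id+yy^T$, with value $\frac12\log(1+|y|^2)$ (HKS, Theorem~1, Case (II)). Hence $\kappa(y)\ge\frac12\log(1+|y|^2)$, with equality exactly when $Id+yy^T\in\mathcal S$. This proves sufficiency, and shows that equality holds on the ray through $v$.

Conversely, suppose that \eqref{eq:formula} always holds. Every hyperplane $y+y^\perp$ with $y\ne0$ equals $M(F-f)$ in some problem, so $y$ minimizes $\kappa$ on it. Let $\alpha$ be the angle between $y$ and $v$, and let $n\geq3$. Move from $y$ to the ray through $v$ in $n$ steps, each perpendicular to the current position and turning by the angle $\alpha/n$. No step lowers $\kappa$, and the final norm is $|y|\cos(\alpha/n)^{-n}$, which tends to $|y|$ as $n\to\infty$. Hence $\kappa(y)\le\frac12\log(1+|y|^2)$, and so $Id+yy^T\in\mathcal S$. \qed

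\bigskip
\noindent\textbf{Calculations behind Example~\ref{ex:known}.} The Fourier transform of $e^{-|x|^4}$ is real, radial, and integrable. It takes a negative value, since otherwise $e^{-|x|^4}$ would be a nonconstant characteristic function with zero Hessian at the origin. So $\int\cos(\omega_1x_1)e^{-|x|^4}dx<0$ for some $\omega_1>0$.

Take $\beta,\eta>0$ small with $\eta\omega_1^2<2\beta$. Consider $\int\cos(\omega x_1)p(x)\,dx$ as a function of $\omega$, with $p$ also depending on $\omega$. It is continuous, positive at $0$, and negative at $\omega_1$. Choose a zero $\omega\in(0,\omega_1)$. The Hessian of $-\log p$ is then positive definite. By invariance under permutations and sign changes, $\Sigma=\sigma^2Id$ for some $\sigma>0$, and $\EE\cos(\omega(\epsilon_j-y_j))=0$ for all $j$ and $y$. Therefore
\[
\Gamma(y,P)=|y|^4+\big((2D+4)\sigma^2+\beta\big)|y|^2,
\]
and \eqref{eq:formula} follows from Lemmas~\ref{lem:concentration} and~\ref{lem:tame}. As $p$ is not radial and $\Sigma=\sigma^2Id$, errors are not elliptical. \qed

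\bigskip
\noindent\textbf{Calculations behind Example~\ref{ex:shell}.} Let $B(\rho)$ be the closed centered ball of radius $\rho$, and let $S=\{2\le|x|\le3\}$. Fix $y\ne0$ and a matrix $A$ with finite divergence, and let $E=A(B(3)-y)$. The connected set $A(S-y)$ must lie in $B(1)$ or in $S$. In the first case, $E\subset B(1)$ by convexity.

In the second case, $E\subset B(3)$, and the interior of $B(2)$ lies either in $A(B(2)-y)$ or outside $E$. The former gives $|\det A|\ge1$, so $E=B(3)$ by comparing volumes, contradicting $y\ne0$. The latter gives $E\subset S$, and then $A/3$ fits at least as well as $A$, because $p\le3^{-D}c$ on $S$. Hence
\[
\kappa(y)=\EE\log p(\epsilon)-\log c-\max\{\log|\det A|\colon A(B(3)-y)\subset B(1)\},
\]
which depends only on $|y|$.

If $A$ is feasible for $y$, it is feasible for $-y$. By strict convexity of the ball, $A(B(3)-\lambda y)$ then lies in the interior of $B(1)$ for $0<\lambda<1$, so $A$ can be scaled up. Thus $\kappa$ is strictly increasing in $|y|>0$. By Lemma~\ref{lem:limits}(i), (E) holds, and theories in the support that do not come from $F\times\GL$ have infinite divergence. Shrinking an optimal $A$ slightly gives an open set of almost optimal parameters, so the prior is regular. Lemma~\ref{lem:concentration} now gives \eqref{eq:formula}. \qed

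\end{document}
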